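\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathbf{Rev}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\WP}{\mathbf{WP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{The Cost of Crowdsourcing Is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crowdsourcing contest is an all-pay auction whose principal benefits only from the best submission. The \emph{cost of crowdsourcing} is the factor by which the best contest falls short of an optimal conventional auction. Chawla, Hartline, and Sivan bounded this cost by $4$ for identically distributed skills, and by $2$ when the common distribution is regular. We show that the worst-case cost is exactly $2$. The upper bound holds for independent skills that need be neither regular nor identically distributed, and it extends to several rewards under any matroid constraint. The lower bound holds for every contest and every equilibrium. For identically distributed skills we also find the exact cost of two restrictions on the format. It is $2.256\ldots$ for symmetric contests, and $3-2/n$ for highest-bid-wins contests with $n$ agents and a minimum quality.
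\end{abstract}

\section{Introduction}

A firm that needs an algorithm or a design can select one contractor, or it can post a reward and invite everyone to submit finished work. In the second case the firm uses one submission and the remaining work is lost. This paper answers two questions: (a) how much quality can the firm lose by holding a contest, if it designs the contest well, and (b) how much more can it lose by insisting that the rules be symmetric or simple?

The standard model of such a contest is an all-pay auction \cite{DV09}. The reward is the item, an agent's skill is her value, and the quality of her submission is her payment. A conventional procurement auction obtains work from its winner only, so it can deliver the optimal auction revenue, $\OPT$. A contest delivers the \emph{maximum payment}. Chawla, Hartline, and Sivan \cite{CHS19} call the ratio of the two, for the best contest, the cost of crowdsourcing. For i.i.d.\ skills they prove that it is at most $2$ under regularity and at most $4$ in general. They lose one factor of $2$ in replacing the optimal auction by a reserve-price auction, and another to the work of the losers. The first step is there because the symmetric optimal auction for an irregular distribution creates ties, and tied agents submit many pieces of work of the same low quality.

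Our first result is that the cost of crowdsourcing is exactly $2$. We take Myerson's optimal auction, break its ties in a fixed order, and run it as an all-pay auction. The winning submission then has expected quality at least $\OPT/2$, for any independent skills with finite means (Theorem~\ref{thm:main}). The proof charges the work of the losers to the revenue of a second, independent run of the auction, on the event that the second run has the weaker winner. This event has probability $1/2$, and conditioning on it only weakens the bidders. Conversely, with uniform skills no contest achieves more than $1/2$ in any equilibrium, while $\OPT$ tends to $1$ (Theorem~\ref{thm:lower}).

A fixed order for ties treats identical agents differently, which a principal may wish to avoid. Our second result concerns the highest-bid-wins contests for which the bound of $4$ was proved. Their exact approximation ratio is $3-2/n$ for every $n$ (Theorem~\ref{thm:hbw}). Our third result concerns the optimal symmetric contests characterized in \cite{CHS19}. Their exact worst-case ratio is an explicit constant $\kappa=2.256\ldots$ (Theorem~\ref{thm:sym}). So asymmetry is necessary for the factor of $2$, even when the agents are identical.

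Our fourth result extends the factor of $2$ to a principal who wants several submissions, such as the best $k$, or one for each of several tasks. It holds whenever the usable sets of submissions form a matroid (Theorem~\ref{thm:matroid}). The following table compares the bounds.

\begin{center}
\begin{tabular}{llcc}
\hline
Contests & Skills & Upper bound in \cite{CHS19} & Exact worst case\\
\hline
highest-bid-wins with reserve & i.i.d. & $4$ & $3-2/n$\\
symmetric & i.i.d. & $4$ & $2.256\ldots$\\
all & i.i.d. & $4$ & $2$\\
all & independent & none & $2$\\
all, matroid of rewards & independent & none & $2$\\
\hline
\end{tabular}
\end{center}

As in \cite{CHS19}, each guarantee is for a specified Bayes-Nash equilibrium, and we do not claim that this equilibrium is unique. The entries other than $3-2/n$ are suprema over $n$. For unrestricted contests and a fixed $n$, we show that the worst case lies between $2-4/(n+1)$ and $2$.

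\paragraph{Related Work.}
The closest work is \cite{CHS19}, from which we take the model, the benchmark, and the description of optimal symmetric contests. Our comparisons and theorem numbers refer to its arXiv version. That paper derives a lower bound of $2$ from uniform skills by computing the best symmetric contest. It also shows by example that asymmetric contests can beat symmetric ones. Our lower bound uses the same uniform instance and covers asymmetric contests too. Earlier, Moldovanu and Sela \cite{MS06} found a factor of two between highest and total effort in the limit of many agents. P\'erez-Castrillo and Wettstein \cite{PW16} give conditions under which a designer gains by offering different rewards to identical contestants.

The bound of $4$ rests on the $2$-approximation of optimal revenue by an anonymous reserve \cite{CHMS10}. For irregular distributions that are not identical, anonymous reserves can lose a factor of $n$ \cite{AHNPY15}, so that route does not extend. We know of no earlier improvement on the bound of $4$. Later work on contests has studied restricted entry \cite{SSYJ22,LLLQY25} and threshold objectives \cite{EGG21}. Hartline, Hoy, and Taggart \cite{HHT14} bound the welfare and total revenue of all-pay auctions across equilibria. Christodoulou, Sgouritsa, and Tang \cite{CST15} compare the maximum bid with the second-highest value under complete information.

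Several of our tools are standard. We use the revenue-curve form \cite{BR89} of Myerson's theory \cite{Mye81}. Lemma~\ref{lem:trunc} is an instance of the monotonicity of optimal revenue under stochastic dominance; see \cite{DHP16}. Independent duplicates of the bidders are used for revenue approximation by Hartline and Roughgarden \cite{HR09}. The examples in Section~\ref{sec:sym} adapt the familiar two-level distributions on which anonymous reserves lose revenue; see \cite{Har}.

\section{Preliminaries}

\paragraph{Auction Theory.}
There are $n$ agents and one item. Agent $i$ privately knows a \emph{quantile} $q_i$. The coordinates of the \emph{profile} $\q=(q_1,\dots,q_n)$ are independent and uniform on $(0,1)$. Her value is $v_i=V_i(q_i)$, where $V_i:(0,1]\to[0,\infty)$ is non-increasing, left-continuous, and integrable. Every distribution on $[0,\infty)$ with finite mean arises in this way. If the distribution has atoms, the quantile simply supplies private randomness. Her utility for allocation $x$ and payment $p$ is $v_ix-p$. We abbreviate Bayes-Nash equilibrium to BNE.

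The \emph{revenue curve} is $R_i(q)=qV_i(q)$, with $R_i(0)=0$. Let $\bar R_i$ be its least concave majorant on $[0,1]$. The right derivative $\phi_i$ of $\bar R_i$ is the \emph{ironed virtual value}. Since $R_i$ is upper semicontinuous, $\bar R_i$ is continuous, and $\bar R_i(q)=R_i(q)$ unless $q$ is interior to an interval on which $\phi_i$ is constant. In particular $\bar R_i(q)=\int_0^q\phi_i$.

\begin{theorem}[\cite{Mye81,BR89}]\label{thm:myerson}
The largest expected revenue of an auction in BNE, with voluntary participation, is
$\OPT=\E[\max\{0,\phi_1(q_1),\dots,\phi_n(q_n)\}]$.
\end{theorem}

A \emph{threshold auction} is given by functions $s_i=s_i(\q_{-i})\in[0,1]$ such that at most one agent has $q_i<s_i$ at any profile. That agent wins and pays $V_i(s_i)$, and the others pay nothing. Such an auction is truthful, so its revenue $\sum_i\E[R_i(s_i)]$ is at most $\OPT$. We will use the following version of Myerson's auction.

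\begin{definition}\label{def:priority}
Order the pairs $(i,q)$, where $i$ is an agent and $q\in(0,1)$, by decreasing $\phi_i(q)$, then by increasing $i$, then by increasing $q$. Write $\prec$ for this strict total order. A pair is \emph{eligible} if $\phi_i(q)>0$. The \emph{priority auction} has thresholds
\[
s_i(\q_{-i})=\sup\{z:\ (i,z)\text{ is eligible and }(i,z)\prec(j,q_j)\text{ for all }j\ne i\},
\]
where $\sup\emptyset=0$.
\end{definition}

The pairs of one agent are ordered by quantile, so the set in this definition is an initial segment of $(0,1)$. A winner therefore holds the first of the $n$ pairs $(j,q_j)$, and there is at most one winner. For a pair $\omega$, let $\mu_j(\omega)$ be the length of the initial segment $\{z:(j,z)\prec\omega\}$.

\begin{lemma}\label{lem:optimal}
The priority auction has revenue $\OPT$, and $V_i(s_i)>0$ whenever $s_i>0$.
\end{lemma}
\begin{proof}
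On an interval where $\phi_i$ is constant, all pairs of agent $i$ have the same eligibility and compare in the same way with each pair of another agent. So $s_i$ is not interior to such an interval, and $R_i(s_i)=\bar R_i(s_i)=\int_0^{s_i}\phi_i$. This is positive when $s_i>0$. The revenue is thus the expected ironed virtual value of the winner, which is $\OPT$.
\end{proof}

\paragraph{Crowdsourcing.}
In the model of \cite{DV09,CHS19}, an agent of skill $v_i$ spends effort $p/v_i$ to produce a submission of quality $p\ge0$. If she receives a share $x$ of a unit reward, her utility is proportional to $v_ix-p$. Qualities are therefore bids that are paid whatever the outcome. A \emph{contest} is any rule, possibly randomized, that maps the $n$ bids to non-negative shares of total at most $1$.

For a contest $\A$ with a given BNE, $\Rev[\A]$ is the expected sum of the bids and $\MP[\A]$ is the expected maximum bid. We also write $\WP[\A]$ for the expected bid of the winner, that is, the expected sum of the bids weighted by the shares. Clearly $\WP[\A]\le\MP[\A]$. Following \cite{CHS19}, the \emph{utilization ratio} is $\Rev[\A]/\MP[\A]$ and the \emph{approximation ratio} is $\OPT/\MP[\A]$. The \emph{cost of crowdsourcing} of an instance is the infimum of the approximation ratio over contests and their equilibria.

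Revenue equivalence turns the priority auction into a contest. Define
\begin{equation}\label{eq:bids}
x_i(q)=\prob[s_i>q],\qquad b_i(q)=\E\big[V_i(s_i)\one\{s_i>q\}\big].
\end{equation}
In the \emph{priority contest}, the allowed bids of agent $i$ are the values of $b_i$. When she makes an allowed bid $p$, the principal draws $\hat q_i$ uniformly from $\{q:b_i(q)=p\}$, which is an interval or a point. Any other bid earns nothing, and $\hat q_i$ is then drawn from $(0,1)$. The reward goes to the winner of the priority auction at $\hat\q$, provided that her bid was allowed.

\begin{lemma}\label{lem:contest}
The strategies $b_i$ form a BNE of the priority contest $\A$. In this equilibrium $\Rev[\A]=\OPT$ and $\WP[\A]=\sum_i\E[b_i(q_i)x_i(q_i)]$.
\end{lemma}
\begin{proof}
Suppose that $z<z'$ and $b_i(z)=b_i(z')$. Since $V_i(s_i)>0$ whenever $s_i>0$, we get $\prob[z<s_i\le z']=0$. So $x_i$ is constant on each level set of $b_i$.

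If the other agents follow their strategies, then $\hat\q_{-i}$ is uniform. An agent with quantile $q$ who bids $b_i(z)$ thus wins with probability $x_i(z)$, and her utility is
\[
\E\big[(V_i(q)-V_i(s_i))\one\{s_i>z\}\big].
\]
The difference $V_i(q)-V_i(s_i)$ is non-negative when $s_i>q$ and non-positive otherwise. So $z=q$ is optimal and gives non-negative utility, which a disallowed bid cannot beat. The formula for $\WP$ follows. Finally, $\E[b_i(q_i)]=\E[R_i(s_i)]$, so Lemma~\ref{lem:optimal} gives the revenue.
\end{proof}

\section{Utilization and approximation ratios}\label{sec:main}

The treatment of ties matters for the maximum payment, although it does not affect revenue. Suppose that every value equals $1$. With random tie-breaking each agent bids $1/n$. In the priority contest agent $1$ bids $1$ and the others bid $0$. We now show that a fixed order controls the waste on every instance.

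\begin{theorem}\label{thm:main}
For any number of agents with independent values of finite mean, the priority contest $\A$ satisfies
\[
\MP[\A]\ \ge\ \WP[\A]\ \ge\ \tfrac12\OPT\ =\ \tfrac12\Rev[\A].
\]
Its utilization ratio and its approximation ratio are therefore at most $2$.
\end{theorem}

Write $p_i(\q)=V_i(s_i)\one\{q_i<s_i\}$ for the payment of agent $i$ in the priority \emph{auction}, and put $P(\q)=\sum_ip_i(\q)$. The next lemma says that, given that all agents are weak, the auction earns no more than $\OPT$.

\begin{lemma}\label{lem:trunc}
For every $(\mu_1,\dots,\mu_n)\in[0,1]^n$,
\[
\E\big[P(\q)\one\{q_j>\mu_j\text{ for all }j\}\big]\le\OPT\cdot\prob[q_j>\mu_j\text{ for all }j].
\]
\end{lemma}
\begin{proof}
We may assume that every $\mu_j<1$. Conditioned on the event, $q_j=\mu_j+(1-\mu_j)U_j$ with $U_1,\dots,U_n$ independent and uniform. Agent $i$ wins exactly when $U_i<\hat s_i$, where
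\begin{equation}\label{eq:shat}
\hat s_i=\frac{\max\{s_i-\mu_i,0\}}{1-\mu_i}\le s_i .
\end{equation}
Each $\hat s_i$ depends only on $U_{-i}$, and at most one agent wins. So the $\hat s_i$ define a threshold auction on the profile $U$, and $\sum_i\E[R_i(\hat s_i)]\le\OPT$. The winner's actual payment is $V_i(s_i)\le V_i(\hat s_i)$. Hence the conditional expectation of $P$ is at most $\sum_i\E[R_i(\hat s_i)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\q$ and $\q'$ be independent profiles. Given $q_i'$, the payment $p_i(\q')$ has mean $b_i(q_i')$. The event $q'_i>s_i(\q_{-i})$ is conditionally independent of this payment and has probability $1-x_i(q_i')$. By Lemma~\ref{lem:contest},
\begin{equation}\label{eq:waste}
\Rev[\A]-\WP[\A]=\sum_i\E\big[b_i(q_i')(1-x_i(q_i'))\big]
=\sum_i\E\big[p_i(\q')\one\{q_i'>s_i(\q_{-i})\}\big].
\end{equation}

Let $w(\q)$ be the first of the pairs $(j,q_j)$ in the order $\prec$, and define $w(\q')$ likewise. If $p_i(\q')>0$, then $(i,q_i')$ is eligible and equals $w(\q')$. If also $q_i'>s_i(\q_{-i})$, then some pair $(j,q_j)$ precedes $(i,q'_i)$, and so $w(\q)\prec w(\q')$. Therefore
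\[
\Rev[\A]-\WP[\A]\le\E\big[P(\q')\one\{w(\q)\prec w(\q')\}\big].
\]

Fix $\q$. Up to a null set, $w(\q)\prec w(\q')$ is the event that $q_j'>\mu_j(w(\q))$ for all $j$. We apply Lemma~\ref{lem:trunc} to $\q'$ and then average over $\q$, obtaining
\[
\Rev[\A]-\WP[\A]\le\OPT\cdot\prob[w(\q)\prec w(\q')].
\]
The pairs $w(\q)$ and $w(\q')$ are i.i.d.\ and almost surely distinct, so this probability is $1/2$. Since $\Rev[\A]=\OPT$, the theorem follows.
\end{proof}

\paragraph{Tightness of Theorem~\ref{thm:main}.}
A matching lower bound must cover asymmetric contests and asymmetric equilibria. An independent copy of the agents again supplies the factor $1/2$.

\begin{theorem}\label{thm:lower}
Let the values be i.i.d.\ uniform on $[0,1]$. For every $n$, every contest $\A$, and every BNE of $\A$, pure or mixed, $\MP[\A]\le1/2$.
\end{theorem}
\begin{proof}
Fix an agent. Let $p$ and $p'$ be best responses for values $v>v'$, with expected shares $a$ and $a'$. The two incentive constraints give $v(a-a')\ge p-p'\ge v'(a-a')$. Hence $a\ge a'$ and $p\ge p'$. The best responses of different values are thus ordered, so all but countably many values have at most one. After a change on a null set, agent $i$ uses a non-decreasing pure strategy $\beta_i(v)$. Let $a_i(v)$ be her expected share. She could bid zero, so $\beta_i(v)\le v\,a_i(v)$ almost everywhere.

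Rank the pairs $(i,v)$ lexicographically by $(\beta_i(v),i,v)$. The highest-ranked pair of a value profile has a maximum bid. Let $y_i(v)$ be the probability that $(i,v)$ outranks $(j,v_j)$ for all $j\ne i$. Let $g(i,v)$ be the probability that it outranks all $n$ pairs of an independent profile. It outranks the new pair of agent $i$ with probability $v$, so $g(i,v)=v\,y_i(v)$. Writing $X_i$ for the realized share of agent $i$, we get
\[
\MP[\A]=\sum_i\E[\beta_i(v_i)y_i(v_i)]\le\sum_i\E[a_i(v_i)g(i,v_i)]
=\E\Big[\sum_iX_i\,g(i,v_i)\Big]\le\E\big[\max_i g(i,v_i)\big].
\]
The function $g$ is monotone in the ranking, so the maximum is attained at the top pair. The last expectation is therefore the probability that the top pair of one profile outranks the top pair of an independent profile. This is $1/2$.
\end{proof}

On this instance the second-price auction earns $(n-1)/(n+1)$. Together the two theorems give the following.

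\begin{corollary}\label{cor:cost}
With $n$ agents, the worst-case cost of crowdsourcing lies between $2-4/(n+1)$ and $2$. Its supremum over $n$ is exactly $2$, both for regular i.i.d.\ values and for arbitrary independent values.
\end{corollary}

\section{Symmetric crowdsourcing contests}\label{sec:sym}

In this section we adopt the setting of \cite{CHS19}. There are $n\ge2$ agents with i.i.d.\ values whose density is positive on an interval, so the common function $V$ is continuous and strictly decreasing. A contest is \emph{symmetric} if permuting the bids permutes the shares, and it is evaluated in a symmetric BNE.

Let $S$ be the minimum of $n-1$ independent uniform quantiles. Put
\[
M(q)=V(q)\big(1-(1-q)^n\big),\qquad M(0)=0 .
\]
This function is continuous on $[0,1]$ and satisfies $M\le nR$. Let $\hat M$ be its least concave non-decreasing majorant. We use the following results of Chawla, Hartline, and Sivan, restated in quantiles.

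\begin{lemma}[{\cite[Lemmas 2.3, 2.4, 4.2 and Theorem 4.6]{CHS19}}]\label{lem:chs}
The highest-bid-wins contest with reserve bid $V(r)(1-r)^{n-1}$ admits the agents with quantile below $r$ and has expected maximum payment $\E[M(\min\{r,S\})]$. The best symmetric contest has expected maximum payment $\E[\hat M(S)]$.
\end{lemma}

To see the translation, write the interim share as $\prob[s>q]$ for a random variable $s\in[0,1]$. Bids are then given by \eqref{eq:bids}, and the largest bid belongs to the smallest of the $n$ quantiles, so $\MP=\E[M(s)]$. The derivative of $M$ is $n$ times the virtual value for maximum payment of \cite{CHS19}. Ironing it and discarding negative values gives $\int_0^1(1-q)^{n-1}\hat M'(q)\,dq=\E[\hat M(S)]$.

We will also use two constraints on the thresholds of the priority auction. Since $\E[\min\{s_i,\sigma\}]$ is the probability that agent $i$ wins with a quantile below $\sigma$,
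\begin{equation}\label{eq:feasible}
\sum_i\E[s_i]\le1,\qquad \sum_i\E[\min\{s_i,\sigma\}]\le1-(1-\sigma)^n\quad(0\le\sigma\le1).
\end{equation}

\paragraph{Highest-bid-wins contests.}
We begin with the format for which the bound of $4$ was proved.

\begin{theorem}\label{thm:hbw}
For every distribution, some highest-bid-wins contest with a reserve has approximation ratio at most $3-2/n$. For each $n$, no smaller constant is valid for all distributions.
\end{theorem}
\begin{proof}[Proof of the upper bound]
Let $B=\max_r\E[M(\min\{r,S\})]$, which is attained by continuity. Put $k=2n-1$. For every $r\in(0,1]$, the monotonicity of $V$ gives
\[
B\ge V(r)\,\E\big[1-(1-\min\{r,S\})^n\big]=V(r)\int_0^r n(1-q)^{2n-2}\,dq=\frac{nV(r)}{k}\big(1-(1-r)^k\big).
\]
We have $(1+(k-1)r)(1-r)^{k-1}\le1$, which rearranges to $kr\le(1+(k-1)r)(1-(1-r)^k)$. It follows that $nR(r)\le B\,(1+(2n-2)r)$ for all $r$. By Lemma~\ref{lem:optimal} and \eqref{eq:feasible},
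\[
\OPT=\sum_i\E[R(s_i)]\le\frac Bn\sum_i\big(1+(2n-2)\E[s_i]\big)\le B\Big(3-\frac2n\Big).\qedhere
\]
\end{proof}

\paragraph{Tightness of Theorem~\ref{thm:hbw}.}
Fix $L>0$. For small $\eps\in(0,1)$, let $V$ be the piecewise linear function through the points
\begin{equation}\label{eq:example}
\Big(0,\frac{1+\eps}{n\eps}\Big),\qquad\Big(\eps,\frac1{n\eps}\Big),\qquad(\eps+\eps^2,\,L+\eps),\qquad(1,L).
\end{equation}
It is strictly decreasing and defines a distribution with positive density on an interval. It satisfies
\begin{equation}\label{eq:Mbound}
M(q)\le
\begin{cases}
(1+\eps)^2 & \text{if } q\le\eps+\eps^2,\\
(L+\eps)\big(1-(1-q)^n\big) & \text{if } q\ge\eps+\eps^2.
\end{cases}
\end{equation}
By Theorem~\ref{thm:myerson}, $\OPT\ge\E[\phi(\min_iq_i)]=n\E[\bar R(S)]$. On $[\eps,1]$ the concave function $n\bar R$ lies above the chord from $(\eps,1)$ to $(1,nL)$. Since $\E[S]=1/n$,
\begin{equation}\label{eq:OPTbound}
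\liminf_{\eps\to0}\OPT\ge1+(nL-1)\E[S]=1+L-\frac1n .
\end{equation}

Take $L=2-1/n$, so that the right side is $3-2/n$. By \eqref{eq:Mbound}, a reserve quantile $r\le\eps+\eps^2$ yields at most $(1+\eps)^2$. Any larger $r$ yields at most
\[
(1+\eps)^2\,\prob[S\le\eps+\eps^2]+(L+\eps)\frac n{2n-1},
\]
which also tends to $1$. This completes the proof of Theorem~\ref{thm:hbw}.

\paragraph{Optimal symmetric contests.}
Ironing improves on the best reserve, but it does not reach the factor $2$. Write $u(t)=1-e^{-t}$. For $c\in(0,1)$, let $\rho>0$ solve $u(\rho)=c\rho$, and put $Z(\theta)=\min\{c\theta,u(\theta)\}$. The integral of $Z(\theta)e^{-\theta}$ over $(0,\infty)$ increases continuously from $0$ to $1/2$ as $c$ grows. So there is a unique $c$ with
\begin{equation}\label{eq:c}
\int_0^\infty Z(\theta)e^{-\theta}\,d\theta=c\,u(\rho)+\tfrac12e^{-2\rho}=1-c .
\end{equation}
We fix this $c$, with its $\rho$ and $Z$, and define
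\[
\kappa=\frac1{1-c}=2.256\ldots
\]
In terms of $\rho$ alone, \eqref{eq:c} reads $\rho(1-\frac12e^{-2\rho})=(1-e^{-\rho})(2-e^{-\rho})$. The left side is the smaller at $1.31$ and the larger at $1.32$. Hence $1.31<\rho<1.32$ and $c>u(1.32)/1.32>0.555$.

\begin{theorem}\label{thm:sym}
For every $n$ and every distribution, the best symmetric contest has approximation ratio at most $\kappa$. No smaller constant is valid for all $n$ and all distributions.
\end{theorem}

The upper bound rests on an elementary lemma, proved in Appendix~\ref{sec:app}. For $t,\theta>0$ define
\[
\Gamma_t(\theta)=\kappa\left[Z(\theta)+\Big(1-\frac{Z(\theta)}{u(\theta)}\Big)\min\Big\{1,\frac\theta t\Big\}\right].
\]

\begin{lemma}\label{lem:Y}
For every $t>0$ there is a concave, non-decreasing, Lipschitz function $Y$ on $[0,\infty)$ such that $Y(0)=0$, $Y$ is constant on $[t,\infty)$, $Y\le\Gamma_t$ on $(0,\infty)$, and $\int_0^\infty Y(\theta)e^{-\theta}\,d\theta\ge1$.
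\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sym}]
Change variables by $q(t)=1-e^{-t/n}$, and put $m(t)=\hat M(q(t))$. Then $m(t)\ge V(q(t))u(t)$. The function $m$ is bounded, continuous, concave, and non-decreasing, with $m(0)=0$. So $m(t)=\int\min\{t,\theta\}\,d\nu(\theta)$ for a non-negative measure $\nu$ on $(0,\infty)$. Since $\prob[S>q(t)]=e^{-t(n-1)/n}\ge e^{-t}$, the best symmetric contest achieves
\begin{equation}\label{eq:symlower}
\E[\hat M(S)]\ge\int_0^\infty m(t)e^{-t}\,dt=\int u\,d\nu .
\end{equation}

Next we bound $V$ in terms of $\nu$. Fix $t>0$ and take $Y$ from Lemma~\ref{lem:Y}. We can write $Y(\theta)=\int\min\{\theta,z\}\,d\lambda(z)$ for a non-negative measure $\lambda$ on $(0,t]$. For $z\le t$ we have $m(z)\ge V(q(t))u(z)$. Exchanging the order of integration twice gives
\[
\int\Gamma_t\,d\nu\ge\int Y\,d\nu=\int m\,d\lambda\ge V(q(t))\int u\,d\lambda
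=V(q(t))\int_0^\infty Y(\theta)e^{-\theta}\,d\theta\ge V(q(t)).
\]
By the concavity of $q(\cdot)$, we have $q(t)\min\{1,\theta/t\}\le\min\{q(t),q(\theta)\}$. Multiplying the last display by $s=q(t)$ therefore gives
\[
R(s)\le\kappa\int\left[Z(\theta)\,s+\Big(1-\frac{Z(\theta)}{u(\theta)}\Big)\min\{s,q(\theta)\}\right]d\nu(\theta).
\]
This holds for $0<s<1$. It is trivial at $s=0$, and it extends to $s=1$ because $R$ is continuous and the right side is non-decreasing in $s$.

Now substitute the thresholds $s_i$ of the priority auction, take expectations, and sum over $i$. Since $1-(1-q(\theta))^n=u(\theta)$, the constraints \eqref{eq:feasible} give
\[
\OPT\le\kappa\int\Big[Z+\Big(1-\frac Zu\Big)u\Big]d\nu=\kappa\int u\,d\nu .
\]
Comparing with \eqref{eq:symlower} proves the bound.
\end{proof}

\paragraph{Tightness of Theorem~\ref{thm:sym}.}
We use \eqref{eq:example} again, now with $L=1/(u(\rho)-\rho e^{-\rho})$. For this $L$, the tangent to $Lu$ at $\rho$ has intercept $1$. So the function
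\[
h(t)=\begin{cases}1+Le^{-\rho}t&\text{if } t\le\rho,\\ Lu(t)&\text{if } t\ge\rho\end{cases}
\]
is bounded, concave, non-decreasing, and at least $\max\{1,Lu(t)\}$. Let $\delta_n=\max_{0\le q\le1}(e^{-nq}-(1-q)^n)$, which tends to $0$. By \eqref{eq:Mbound}, $M(q)\le h(nq)+L\delta_n+3\eps$. The right side is concave and non-decreasing, so it also bounds $\hat M$. Every symmetric contest thus achieves at most $\E[h(nS)]+L\delta_n+3\eps$.

Let $\eps\to0$ and then $n\to\infty$. The variable $nS$ converges in distribution to a unit exponential, so this bound tends to
\[
\int_0^\infty h(t)e^{-t}\,dt=1+L\big(e^{-\rho}u(\rho)+\tfrac12e^{-2\rho}\big)=(1+L)(1-c).
\]
The last step uses \eqref{eq:c} and the identity $e^{-\rho}u(\rho)=c\,u(\rho)-c/L$, which follows from $u(\rho)=c\rho$. Meanwhile the lower bound \eqref{eq:OPTbound} on $\OPT$ tends to $1+L$. The ratio of the two limits is $\kappa$, which completes the proof of Theorem~\ref{thm:sym}.

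\paragraph{Asymmetric contests.}
On these examples every symmetric contest loses a factor close to $\kappa$, while the priority contest loses at most $2$. The only asymmetry in its definition is the order used for ties. If the principal draws that order at random and announces it before the work begins, identical agents are treated equally ex ante and Theorem~\ref{thm:main} still applies.

\section{Contests with several rewards}

We return to arbitrary independent values with finite means. Let $\I$ be the independent sets of a matroid on the agents. The principal may give a unit reward to each member of a set in $\I$, and may use the submissions of any set in $\I$. Accordingly, $\MP$ now denotes the expectation of the largest total bid of an independent set. With $k$ rewards and no other constraint, this is the total quality of the best $k$ submissions. The benchmark is the optimal revenue of an auction whose winners form an independent set. By Myerson's theory \cite{Mye81}, it equals
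\begin{equation}\label{eq:matopt}
\OPT=\E\Big[\max_{I\in\I}\sum_{i\in I}\phi_i(q_i)\Big].
\end{equation}

The priority auction now selects eligible pairs greedily in the order $\prec$. Its thresholds are
\[
s_i(\q_{-i})=\sup\big\{z:\ (i,z)\text{ is eligible and }i\notin\spn\{j\ne i:(j,q_j)\prec(i,z)\}\big\}.
\]
The greedy algorithm attains the maximum in \eqref{eq:matopt}. So Lemmas~\ref{lem:optimal} and~\ref{lem:contest} and the identity \eqref{eq:waste} hold with the same proofs, where $\WP$ is the expected total bid of the winners.

\begin{theorem}\label{thm:matroid}
For every matroid and all independent values of finite mean, the priority contest $\A$ satisfies $\MP[\A]\ge\WP[\A]\ge\OPT/2$.
\end{theorem}
\begin{proof}
We delete the loops of the matroid, which never win and do not affect the other agents. Take two independent profiles $\q^0$ and $\q^1$, and reveal their $2n$ pairs one at a time in the order $\prec$. For $a\in\{0,1\}$, let $A^a$ be the set of agents whose pair in $\q^a$ has been revealed so far. Given the history, with last revealed pair $\omega$, the unrevealed quantiles are independent, and those of agent $j$ are uniform on $(\mu_j(\omega),1)$.

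Say that agent $i$ \emph{opens} at the first step after which $i\in\spn(A^0)\cup\spn(A^1)$. Every agent eventually opens. A step changes only one of the two sets, so just after opening she lies in exactly one of the two spans. Let $\ell(i)$ be the index of the other span. Her quantile $q_i^{\ell(i)}$ is still unrevealed at that time. With $\omega$ the pair revealed at her opening step, define
\[
\mu_i=\mu_i(\omega),\qquad U_i=\frac{q_i^{\ell(i)}-\mu_i}{1-\mu_i},\qquad
D=\{i:\ i\text{ wins at the profile }\q^{\ell(i)}\}.
\]

\emph{Step 1: the $U_i$ are independent and uniform.}
Consider a second process that has $n$ additional independent uniform variables $U'_i$. When agent $i$ opens, it discards $q_i^{\ell(i)}$ and replaces it with $\mu_i+(1-\mu_i)U_i'$. We claim that, given the history after any step, the unrevealed quantiles have the product distribution described above and the unused $U_j'$ are independent of them, independent of each other, and uniform. This follows by induction on the steps. Revealing the next pair only conditions each remaining quantile to come after it. The agents who open are determined by the history. Each replacement exchanges a variable for an independent one with the same conditional law.

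The revealed sequences of the two processes therefore have the same law. The vector $U$ is a function of the revealed sequence, and in the second process it equals $U'$.

\emph{Step 2: $D\in\I$.}
List the agents $i\in D$ in the order in which the quantiles $q_i^{\ell(i)}$ are revealed. Consider the moment just before $q_i^{\ell(i)}$ is revealed. Every earlier member of $D$ then lies in both spans. On the other hand, $i\notin\spn(A^{\ell(i)})$, because $i$ wins at $\q^{\ell(i)}$. So no member of $D$ is spanned by the earlier members.

\emph{Step 3: charging the losing bids.}
Fix $a\in\{0,1\}$, and suppose that $p_i(\q^a)>0$ and $q_i^a>s_i(\q^{1-a}_{-i})$. Then $(i,q_i^a)$ is eligible. Just before it is revealed, $i$ lies in $\spn(A^{1-a})$ but not in $\spn(A^a)$. Hence $\ell(i)=a$. Adding the two versions of \eqref{eq:waste}, for $a=0$ and $a=1$, gives
\[
2\big(\Rev[\A]-\WP[\A]\big)\le\sum_i\E\big[p_i(\q^{\ell(i)})\big].
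\]

\emph{Step 4: bounding the charge.}
Condition on the history through the opening step of $i$, and on $s_i=s_i(\q_{-i}^{\ell(i)})$. Then $U_i$ is uniform, and $i\in D$ exactly when $U_i<\hat s_i$, with $\hat s_i\le s_i$ as in \eqref{eq:shat}. The conditional expectation of $p_i(\q^{\ell(i)})$ is zero if $\hat s_i=0$, and otherwise it is $\hat s_iV_i(s_i)$. In both cases it is at most
\[
R_i(\hat s_i)\le\bar R_i(\hat s_i)=\int_0^{\hat s_i}\phi_i ,
\]
which is the conditional expectation of $\phi_i(U_i)\one\{i\in D\}$. Combining this with Steps 1 to 3 and \eqref{eq:matopt},
\[
2\big(\Rev[\A]-\WP[\A]\big)\le\E\Big[\sum_{i\in D}\phi_i(U_i)\Big]
\le\E\Big[\max_{I\in\I}\sum_{i\in I}\phi_i(U_i)\Big]=\OPT .
\]
Since $\Rev[\A]=\OPT$, the theorem follows.
\end{proof}

A single reward is the case of rank one. By Theorem~\ref{thm:lower}, the constant $2$ cannot be improved over the class of all matroids.

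\begin{thebibliography}{AHNPY15}

\bibitem[AHNPY15]{AHNPY15}
S.~Alaei, J.~Hartline, R.~Niazadeh, E.~Pountourakis, and Y.~Yuan.
Optimal auctions vs.\ anonymous pricing. arXiv:1507.02615, 2015.

\bibitem[BR89]{BR89}
J.~Bulow and J.~Roberts.
The simple economics of optimal auctions.
\emph{Journal of Political Economy}, 97(5):1060--1090, 1989.

\bibitem[CHMS10]{CHMS10}
S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan.
Multi-parameter mechanism design and sequential posted pricing.
In \emph{STOC}, pages 311--320, 2010.

\bibitem[CHS19]{CHS19}
S.~Chawla, J.~D. Hartline, and B.~Sivan.
Optimal crowdsourcing contests.
\emph{Games and Economic Behavior}, 113:80--96, 2019. Earlier versions: SODA 2012 and arXiv:1111.2893.

\bibitem[CST15]{CST15}
G.~Christodoulou, A.~Sgouritsa, and B.~Tang.
On the efficiency of all-pay mechanisms. arXiv:1508.01130, 2015.

\bibitem[DHP16]{DHP16}
N.~R. Devanur, Z.~Huang, and C.-A. Psomas.
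The sample complexity of auctions with side information.
In \emph{STOC}, 2016.

\bibitem[DV09]{DV09}
D.~DiPalantino and M.~Vojnovi\'c.
Crowdsourcing and all-pay auctions.
In \emph{EC}, pages 119--128, 2009.

\bibitem[EGG21]{EGG21}
E.~Elkind, A.~Ghosh, and P.~W. Goldberg.
Contest design with threshold objectives. arXiv:2109.03179, 2021.

\bibitem[Har]{Har}
J.~D. Hartline.
\emph{Mechanism Design and Approximation}. Book manuscript.

\bibitem[HHT14]{HHT14}
J.~Hartline, D.~Hoy, and S.~Taggart.
Price of anarchy for auction revenue. arXiv:1404.5943, 2014.

\bibitem[HR09]{HR09}
J.~D. Hartline and T.~Roughgarden.
Simple versus optimal mechanisms.
In \emph{EC}, 2009.

\bibitem[LLLQY25]{LLLQY25}
H.~Liu, N.~Li, W.~Li, Q.~Qi, and C.~Yu.
Optimal contest design with entry restriction. arXiv:2502.09014, 2025.

\bibitem[MS06]{MS06}
B.~Moldovanu and A.~Sela.
Contest architecture.
\emph{Journal of Economic Theory}, 126(1):70--97, 2006.

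\bibitem[Mye81]{Mye81}
R.~Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6:58--73, 1981.

\bibitem[PW16]{PW16}
D.~P\'erez-Castrillo and D.~Wettstein.
Discrimination in a model of contests with incomplete information about ability.
\emph{International Economic Review}, 57(3), 2016.

\bibitem[SSYJ22]{SSYJ22}
F.~Sun, Y.~Sun, C.~Yan, and L.~Jin.
Restricting entries to all-pay contests. arXiv:2205.08104, 2022.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:Y}}\label{sec:app}

We define $Y$ on $[0,t]$ and extend it as a constant. Integration by parts then gives
\[
\int_0^\infty Y(\theta)e^{-\theta}\,d\theta=\int_0^tY'(\theta)e^{-\theta}\,d\theta .
\]
For $\theta\ge t$,
\[
\Gamma_t(\theta)=\kappa\Big[1-\min\Big\{\frac{c\theta}{e^\theta-1},\,e^{-\theta}\Big\}\Big],
\]
which is non-decreasing in $\theta$. It is therefore enough to check $Y\le\Gamma_t$ on $(0,t]$. The only numerical facts needed are $\rho>1.31$ and $c>0.555$.

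\paragraph{The case $t\ge\rho$.}
On $[0,t]$ let
\[
Y(\theta)=\kappa\Big[\Big(1-\frac1t\Big)Z(\theta)+\frac1t\,u(\theta)\Big].
\]
Since $t>1$, this function is concave, non-decreasing, and Lipschitz. Since $\theta\ge u(\theta)\ge Z(\theta)$,
\[
\Gamma_t(\theta)=\kappa\Big[Z(\theta)+\frac{u(\theta)-Z(\theta)}{t}\cdot\frac{\theta}{u(\theta)}\Big]\ge Y(\theta).
\]
By \eqref{eq:c}, and because $Z=u$ on $[t,\infty)$,
\[
\int_0^tZ'(\theta)e^{-\theta}\,d\theta=1-c-\tfrac12e^{-2t},\qquad
\int_0^tu'(\theta)e^{-\theta}\,d\theta=\tfrac12-\tfrac12e^{-2t}.
\]
Hence
\[
\int_0^tY'(\theta)e^{-\theta}\,d\theta=1+\frac{\kappa}{2t}\big(2c-1-te^{-2t}\big).
\]
The function $te^{-2t}$ decreases for $t\ge1/2$. So $te^{-2t}\le1.31\,e^{-2.62}<0.1<2c-1$, and the integral exceeds $1$.

\paragraph{The case $t<\rho$.}
Put $\gamma=1/u(t)-1/t$. From $u(t)<t<e^t-1$ we get $0<\gamma<1$. From $u(t)>ct$ we get $c\gamma t<1-c$. On $[0,t]$ let
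\[
Y(\theta)=\kappa\theta\Big[c+\frac{1-c-c\gamma\theta}{t}\Big].
\]
This is a concave quadratic. It is non-decreasing on $[0,t]$ because
\[
Y'(t)=\frac\kappa t\big[(ct-c\gamma t)+(1-c-c\gamma t)\big]\ge0 .
\]

The function $\theta/u(\theta)=\frac\theta2+\frac\theta2\coth\frac\theta2$ is convex, since $(x\coth x)''=2(x\coth x-1)/\sinh^2x\ge0$. It tends to $1$ at $0$ and equals $1+\gamma t$ at $t$. So $\theta/u(\theta)\le1+\gamma\theta$ on $(0,t]$. On this interval $Z(\theta)=c\theta$, and therefore
\[
\Gamma_t(\theta)=\kappa\theta\Big[c+\frac{1-c\theta/u(\theta)}{t}\Big]\ge Y(\theta).
\]

Finally, the definition of $\gamma$ gives $u(t)=t-\gamma t\,u(t)$ and $\int_0^t\theta e^{-\theta}\,d\theta=(1-\gamma)t\,u(t)$. Using $\kappa(1-c)=1$, we obtain
\begin{align*}
\int_0^tY'(\theta)e^{-\theta}\,d\theta
&=\frac\kappa t\Big[(ct+1-c)u(t)-2c\gamma(1-\gamma)t\,u(t)\Big]\\
&=1+\kappa\gamma\,u(t)\Big[c\Big(\frac1\gamma+2\gamma-1\Big)-1\Big].
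\end{align*}
Since $1/\gamma+2\gamma\ge2\sqrt2$ and $0.555\,(2\sqrt2-1)>1$, the integral exceeds $1$. \qed

\end{document}
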